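\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{Defi}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\He}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nodal domains of random eigenfunctions on CR spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to leading order the number of nodal domains of a Gaussian
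eigenfunction of the sub-Laplacian of $S^{2d+1}$ with large eigenvalue
$\lambda$. Outside an event of exponentially small probability, this number is
$(\nu(\mu_\lambda)+o(1))\lambda^{d+1}$. Here $\mu_\lambda$ is a probability
measure that records the factorizations of the integer $\lambda+d^2$, and $\nu$
is a continuous function that vanishes exactly at the Dirac masses. On $S^3$,
the count has order $\lambda^2$ if and only if the sum of the reciprocals of the
divisors of $\lambda+1$ stays away from $1$ and from infinity. It follows that,
in every dimension, Courant's bound for these subelliptic operators is attained
up to a multiplicative constant.
\end{abstract}

\section*{Introduction}

Let $d$ be a positive integer and $S$ be the unit sphere of $\C^{d+1}$, with its
round metric. We write $|D|$ for the volume of a subset $D$. Let $T$ be the
vector field that generates the action $x\mapsto e^{i\theta}x$, and let
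$\nabla_Hf$ be the projection of the gradient of $f$ onto the contact
distribution $T^\perp$. The sub-Laplacian
\[
\cL=-\Delta_S+T^2
\]
is the operator associated with the quadratic form $\int_S|\nabla_Hf|^2$. It is
hypoelliptic and not elliptic. It acts on the space $\cH_{p,q}$ of spherical
harmonics of bidegree $(p,q)$ as multiplication by
\begin{equation}\label{eigen}
\lambda=(2p+d)(2q+d)-d^2,
\end{equation}
see \cite{Fo72}. The eigenspace of $\lambda$ is therefore the sum of several
spaces $\cH_{p,q}$, indexed by factorizations of $n=\lambda+d^2$.

Let $V_\lambda$ be the space of real eigenfunctions with eigenvalue $\lambda>0$,
and let $(\varphi_j)$ be a basis of $V_\lambda$, orthonormal for the uniform
probability measure of $S$. We consider the random eigenfunction
\begin{equation}\label{gauss}
f_\lambda=\frac1{\sqrt{\dim V_\lambda}}\sum_j\xi_j\varphi_j,
\end{equation}
where the $\xi_j$ are independent standard Gaussian variables. We denote by
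$N(f)$ the number of nodal domains of a function $f$, that is, of connected
components of $\{f\neq0\}$.

Eswarathasan and Letrouit \cite{EL} extended Courant's theorem to analytic
sub-Laplacians, which gives $N(f)=O(\lambda^{d+1})$ on $V_\lambda$. We ask
whether this order is attained, and what the count of a typical eigenfunction
is. For the Laplacian of the round two-sphere, Nazarov and Sodin \cite{NS09}
proved that the typical count has Courant's order, with a constant that does not
depend on the eigenvalue. For $\cL$ the answer depends on the arithmetic of $n$.

Let $\cA=\{d,d+2,d+4,\dots\}\cup\{\infty\}$, with the topology of the one-point
compactification. Let $\cM$ be the compact space of probability measures on
$\cA$, with the weak topology. To an eigenvalue $\lambda$ we attach the measure
\begin{equation}\label{mu}
\mu_\lambda=\frac1{\dim V_\lambda}\sum_{(p,q)}(\dim\cH_{p,q})\,
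\delta_{2\min(p,q)+d}\in\cM,
\end{equation}
where the sum runs over the solutions of (\ref{eigen}).

\begin{Theo}\label{T1}
For every $d\geq1$, there is a continuous function $\nu:\cM\to[0,+\infty)$ with
the following property. For every $\epsilon>0$, there are $c>0$ and $\lambda_0$
such that every eigenvalue $\lambda\geq\lambda_0$ satisfies
\[
\Prob\Big(\Big|\frac{N(f_\lambda)}{\lambda^{d+1}}-\nu(\mu_\lambda)\Big|
>\epsilon\Big)\leq2\exp(-c\dim V_\lambda).
\]
\end{Theo}

The function $\nu$ is defined by (\ref{nu}), in terms of Gaussian fields on the
Heisenberg group. Our second theorem locates its zeros.

\begin{Theo}\label{T2}
Let $d\geq1$ and $\mu\in\cM$. Then $\nu(\mu)=0$ if and only if $\mu$ is a Dirac
mass.
\end{Theo}

\begin{Coro}\label{C1}
Let $(\lambda_j)$ be a sequence of eigenvalues tending to infinity. Then
\[
\liminf_{j\to\infty}\ \lambda_j^{-(d+1)}\,\E N(f_{\lambda_j})>0
\]
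if and only if no subsequence of $(\mu_{\lambda_j})$ converges to a Dirac mass.
\end{Coro}

On $S^3$, the eigenvalues are the numbers $n-1$ with $n$ odd. The multiplicity
of $n-1$ is the sum $\sigma(n)$ of the divisors of $n$, and the criterion takes
the following form.

\begin{Coro}\label{C2}
Let $d=1$ and let $(n_j)$ be a sequence of odd integers tending to infinity.
Then $\liminf n_j^{-2}\,\E N(f_{n_j-1})>0$ if and only if
\[
1<\liminf_{j\to\infty}\frac{\sigma(n_j)}{n_j}\leq
\limsup_{j\to\infty}\frac{\sigma(n_j)}{n_j}<+\infty.
\]
Moreover, for every $\delta>0$ there is $c>0$ such that the odd integers $n$
with $\E N(f_{n-1})<cn^2$ form a set of upper density at most $\delta$.
\end{Coro}

For example, the count has order $n^2$ when $n$ runs over the powers of $3$. It
is $o(n^2)$ when the least prime factor of $n$ tends to infinity and the number
of prime factors stays bounded. It is again $o(n^2)$ when $n$ is the product of
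the first $j$ odd primes and $j\to\infty$.

We also obtain that Courant's bound has the right order on every CR sphere.

\begin{Coro}\label{C3}
Let $d\geq1$. Choose an orthonormal basis of each eigenspace at random for the
Haar measure. List all the chosen functions as $\phi_1,\phi_2,\dots$, with
eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. Then, almost surely,
$N(\phi_k)=(\nu(\mu_{\lambda_k})+o(1))\lambda_k^{d+1}$ and
\[
\limsup_{k\to\infty}\frac{N(\phi_k)}k>0.
\]
\end{Coro}

Frank and Helffer \cite{FH} gave upper bounds of Pleijel type for this upper
limit on equiregular sub-Riemannian manifolds. Corollary \ref{C3} shows that on
CR spheres such bounds cannot be improved to zero. Separation of variables does
not show this: on $S^3$ it produces only $O(\sqrt k)$ nodal domains. Our
constants are not explicit, and we do not estimate the rate at which $\nu$
vanishes near the Dirac masses.

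The closest earlier results are the following. Theorem \ref{T1} is the analogue
for $\cL$ of the theorem of \cite{NS09}, which Nazarov and Sodin extended in
\cite{NS16} to ensembles with Euclidean scaling limits. For the flat torus,
Kurlberg and Wigman \cite{KW} showed that the constant depends continuously on
an arithmetic spectral measure. Jung and Zelditch \cite{JZ} proved that the real
part of a random element of a single space $\cH_{p,q}$ on $S^3$, with $p\neq q$,
has a connected nodal set. So $N(f_{n-1})=2$ almost surely when $d=1$ and $n$ is
prime. Theorem \ref{T2} says that mixing two such spaces, with different
limiting parameters in $\cA$, is enough to reach Courant's order. Upper bounds
for coarse nodal counts on nilmanifolds are proved in \cite{SS}. Random waves
for sub-Laplacians were introduced recently, on the Heisenberg group by
Carfagnini and Todino \cite{CT} and on $SU(2)=S^3$ by Carfagnini and Angulugaha
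Gamage \cite{CG}. We claim no novelty for the ensemble or for its local model.
We know of no earlier result on the number of nodal domains of these waves.

Section \ref{S1} compares $f_\lambda$, in boxes of horizontal size
$\lambda^{-1/2}$ and vertical size $\lambda^{-1}$, with a Gaussian field
$F_{\mu_\lambda}$ on the Heisenberg group. Section \ref{S2} proves Theorem
\ref{T1}. As in \cite{NS09,NS16}, it relies on Gaussian concentration and on the
inverse volume of the nodal domain of a point. Section \ref{S3} proves Theorem
\ref{T2} and the corollaries. Positivity comes from the barrier method of
\cite{NS09}, applied in a local model as in \cite{GW} for elliptic operators.
Here the barrier has to be an exact eigenfunction, and a single vertical
frequency never provides one. We build it from two frequencies, with the help of
arithmetic theorems of Schur and Siegel.

\tableofcontents

\section{The limit fields on the Heisenberg group}\label{S1}

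We first compute the local asymptotics of the reproducing kernels of the spaces
$\cH_{p,q}$. The contraction involved is classical, see \cite{Ri,DG}, but we
need it uniformly in $(p,q)$ and so give a proof. We then define the limit
fields and establish the properties of their nodal domains that are used later.

\subsection{Asymptotics of the zonal kernels}

Let $G=U(d+1)$, with its Haar probability measure $dg$, and let
$\langle x,y\rangle=\sum x_j\bar y_j$. We recall the following from
\cite{Fo72,Fo75}. The spaces $\cH_{p,q}$ are pairwise inequivalent irreducible
representations of $G$, and
\begin{equation}\label{dim}
\dim\cH_{p,q}=\frac{p+q+d}d\binom{p+d-1}{p}\binom{q+d-1}{q}.
\end{equation}
For the uniform probability measure, the reproducing kernel of $\cH_{p,q}$ is
$(\dim\cH_{p,q})R_{p,q}(\langle x,y\rangle)$, where
$R_{q,p}=\overline{R_{p,q}}$ and, for $p\geq q$,
\begin{equation}\label{zonal}
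R_{p,q}(\alpha)=\alpha^{p-q}\sum_{j\geq0}\frac{(-q)_j(p+d)_j}{j!\,(d)_j}
(1-|\alpha|^2)^j.
\end{equation}
Here $(x)_j=x(x+1)\cdots(x+j-1)$.

The Heisenberg group $\He$ is $\C^d\times\R$ with the product
\[
(w,z)(w',z')=(w+w',\,z+z'+\im\langle w,w'\rangle).
\]
The inverse of $u$ is $-u$, and the Lebesgue measure is invariant under left
translations. We write $B_m$ for the closed Euclidean ball of radius $m$
centered at the origin of $\He$. For $|w|^2<n$ and $|z|<\pi n$, we set
\[
\kappa_n(w,z)=\Big(e^{iz/n}\sqrt{1-|w|^2/n},\ w/\sqrt n\Big)\in S.
\]
This is a chart centered at $o=(1,0,\dots,0)$. The volume form of $S$ pulls back
exactly to $n^{-(d+1)}dw\,dz$.

For $a\in\cA$, with the convention $1/\infty=0$, we set
\[
c_j(a)=\prod_{i=0}^{j-1}\Big(1-\frac{d+2i}a\Big)\in[0,1],\qquad
\ell_a(r)=e^{-r^2/4a}\sum_{j\geq0}c_j(a)\frac{(-r^2/4)^j}{j!\,(d)_j}.
\]
In terms of Laguerre polynomials and Bessel functions,
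\begin{equation}\label{special}
\ell_{a}(r)=e^{-r^2/4a}\,\frac{L_q^{(d-1)}(r^2/2a)}{L_q^{(d-1)}(0)}
\ \text{ if }a=2q+d,\qquad
\ell_\infty(r)=\Gamma(d)\Big(\frac2r\Big)^{d-1}J_{d-1}(r).
\end{equation}
In particular $\ell_d(r)=e^{-r^2/4d}$. Finally, we set
\[
e_a(w,z)=e^{iz/2a}\ell_a(|w|),\qquad k_a=\re e_a.
\]
By dominated convergence in the series, applied for complex values of the
variables, the map $a\in\cA\mapsto e_a\in C^\infty(\He)$ is continuous.

\begin{Lemma}\label{Lzonal}
Let $p\geq q$, $a=2q+d$, $b=2p+d$ and $n=ab$. As $n\to\infty$,
\[
R_{p,q}\big(\langle\kappa_n(u),\kappa_n(u')\rangle\big)-e_a(u'^{-1}u)
\longrightarrow0
\]
on compact subsets of $\He\times\He$, together with all derivatives, uniformly
in $(p,q)$.
\end{Lemma}

\begin{proof}
Write $u=(w,z)$ and $u'=(w',z')$. Put $\rho=|w-w'|^2$ and
$\tau=z-z'+\im\langle w,w'\rangle$, so that $u'^{-1}u=(w-w',\tau)$. Let
$\alpha=\langle\kappa_n(u),\kappa_n(u')\rangle$. Fix a bounded open subset of
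the complexification of $\He\times\He$. For large $n$, the functions $\alpha$
and $\bar\alpha$ extend holomorphically to it and satisfy
\[
\alpha=1+\frac{i\tau-\rho/2}n+O(n^{-2}),\qquad
\bar\alpha=1+\frac{-i\tau-\rho/2}n+O(n^{-2}).
\]
Hence $x=n(1-\alpha\bar\alpha)=\rho+O(n^{-1})$. Since
$(p-q)/n=1/2a-1/2b$ and $b\geq\sqrt n$, we also have
\[
\alpha^{p-q}=e^{i\tau/2a}e^{-\rho/4a}+O(n^{-1/2}).
\]
The sum in (\ref{zonal}) equals
\[
\sum_{j=0}^qc_j(a,b)\frac{(-x/4)^j}{j!\,(d)_j},\quad\text{where}\quad
c_j(a,b)=\prod_{i=0}^{j-1}\Big(1-\frac{d+2i}a\Big)\Big(1+\frac{d+2i}b\Big).
\]
For $i<q$, the factor of index $i$ lies in $[0,1]$, because $d+2i<a\leq b$. It
differs from the corresponding factor of $c_j(a)$ by at most $(d+2i)/b$. Thus
$|c_j(a,b)-c_j(a)|\leq j(d+j)/b$ for $j\leq q$, while $c_j(a)=0$ for $j>q$. The
difference in the statement is therefore $O(n^{-1/2})$ on the chosen complex
set. Cauchy's inequalities give the same bound for its derivatives.
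\end{proof}

\subsection{Definition of the limit fields}

Fix a finite $a$ and let $b\to\infty$ in Lemma \ref{Lzonal}. It follows that the
kernel $e_a(u'^{-1}u)$ is positive semidefinite. The same holds for $a=\infty$
by continuity.

\begin{Defi}
For $\mu\in\cM$, we denote by $F_\mu$ the centered Gaussian field on $\He$ with
covariance
\[
K_\mu(u,u')=\int_\cA k_a(u'^{-1}u)\,d\mu(a).
\]
\end{Defi}

The field $F_\mu$ has smooth sample paths and unit variance. Its law is
invariant under left translations. The vector fields
$X_j=\partial_{x_j}+y_j\partial_z$, $Y_j=\partial_{y_j}-x_j\partial_z$ and
$\partial_z$ are left-invariant, where $w_j=x_j+iy_j$. On functions of
$(|w|,z)$, the operator $\sum(X_j^2+Y_j^2)$ acts as
$\Delta_w+|w|^2\partial_z^2$. The equations of Laguerre and Bessel then give
$-\sum(X_j^2+Y_j^2)k_a=k_a$. Hence, almost surely,
\begin{equation}\label{pde}
-\sum_{j=1}^d(X_j^2+Y_j^2)F_\mu=F_\mu.
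\end{equation}

\begin{Propo}\label{Pconv}
Let $m\geq1$ and let $\psi:C^0(B_m)\to\R$ be bounded and continuous. Then
$\mu\mapsto\E\psi(F_\mu)$ is continuous on $\cM$. Moreover, with
$n=\lambda+d^2$,
\[
\E\psi(f_\lambda\circ\kappa_n)-\E\psi(F_{\mu_\lambda})\longrightarrow0
\quad\text{as }\lambda\to\infty.
\]
\end{Propo}

\begin{proof}
If the covariances of centered Gaussian fields converge in $C^\infty$ near
$B_m$, then the fields converge in law in $C^0(B_m)$. Indeed, their
finite-dimensional marginals converge, and they are tight by the Sobolev
embedding theorem. The map $\mu\mapsto K_\mu$ is continuous into $C^\infty$,
which gives the first assertion.

The covariance of $f_\lambda$ is
$(\dim V_\lambda)^{-1}\sum(\dim\cH_{p,q})R_{p,q}(\langle x,y\rangle)$. By
(\ref{mu}) and Lemma \ref{Lzonal}, the covariance of $f_\lambda\circ\kappa_n$
is thus $K_{\mu_\lambda}+o(1)$ in $C^\infty$ on compact sets. Along any
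subsequence for which $\mu_\lambda\to\mu$, both expectations tend to
$\E\psi(F_\mu)$. As $\cM$ is compact, the second assertion follows.
\end{proof}

\subsection{Volumes of nodal domains}

We use the Folland--Stein inequality \cite{FS,JL}. For Lipschitz functions $h$
on $S$, it reads
\[
\|h\|_{L^{2+2/d}}^2\leq C\int_S(|\nabla_Hh|^2+h^2).
\]
For compactly supported Lipschitz functions on $\He$, it holds with
$|\nabla_Hh|^2=\sum|X_jh|^2+|Y_jh|^2$ and without the term $h^2$.

\begin{Lemma}\label{LFK}
There is $v>0$, depending only on $d$, with the following properties. Every
nodal domain $D$ of an element of $V_\lambda$ satisfies $n^{d+1}|D|\geq v$, where
$n=\lambda+d^2$. Every bounded nodal domain $D$ of a smooth solution of
{\rm(\ref{pde})} satisfies $|D|\geq v$.
\end{Lemma}

\begin{proof}
Let $D$ be a nodal domain of $f\in V_\lambda$. The function $h=f1_D$ is
Lipschitz, and
\[
\int|\nabla_Hh|^2=\int\langle\nabla_Hf,\nabla_Hh\rangle=\lambda\int h^2.
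\]
By H\"older's inequality,
\[
\|h\|_{L^2}^2\leq|D|^{\frac1{d+1}}\|h\|^2_{L^{2+2/d}}
\leq C(\lambda+1)|D|^{\frac1{d+1}}\|h\|_{L^2}^2,
\]
and $\lambda+1\leq n$. The argument on $\He$ is the same.
\end{proof}

In particular,
\begin{equation}\label{apriori}
N(f)\leq v^{-1}|S|\,n^{d+1}\quad\text{for every }f\in V_\lambda.
\end{equation}
For a continuous function $F$ on $\He$ with $F(0)\neq0$, we denote by $D(F)$ the
nodal domain that contains the origin.

\begin{Propo}\label{Pdom}
Let $\mu\in\cM$. Almost surely, $F_\mu(0)\neq0$, zero is a regular value of
$F_\mu$, and $D(F_\mu)$ is either bounded or of infinite volume.
\end{Propo}

\begin{proof}
We use two standard facts about a smooth Gaussian field on an open subset of
$\R^k$ whose value at every point is nondegenerate, see \cite[Chapter 6]{AW}. If
it takes values in $\R^{k+1}$, then almost surely it has no zero. If it takes
values in $\R^k$, then its number of zeros in a compact set has finite
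expectation.

Write $F=F_\mu$ and $\beta=\int(2a)^{-2}d\mu(a)$. We have
$\ell_a(r)=1-r^2/4d+O(r^4)$. So the vector $(F,X_jF,Y_jF,\partial_zF)$ has the
diagonal covariance matrix with entries $1,\frac1{2d},\dots,\frac1{2d},\beta$.
This holds at the origin, and hence at every point by invariance.

If $\mu=\delta_\infty$, then $\beta=0$ and $F$ does not depend on $z$. The first
fact, applied on $\C^d$ to $(F,\nabla F)$, shows that zero is a regular value.
All nodal domains are vertical cylinders and have infinite volume.

Suppose now that $\mu\neq\delta_\infty$. Then $(F,\nabla F)$ is nondegenerate,
so zero is again a regular value. Let $B=B_1$. On the intersection of $B$ with a
nodal domain that meets it, $|F|$ attains a positive maximum. This maximum is a
critical point of $F$ or of $F|_{\partial B}$. By the second fact, the number of
nodal domains that meet $B$ has finite expectation.

We conclude by mass transport. Let $D_u$ be the nodal domain containing $u$. Set
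$t(u,u')=1/|D_u|$ if $F(u)\neq0$, $|D_u|<\infty$ and $D_u$ meets the translate
$u'B$. Set $t(u,u')=0$ otherwise. By invariance, $\E t(u,0)=\E t(0,-u)$, so
\[
\E\int_\He t(0,u')\,du'=\E\int_\He t(u,0)\,du.
\]
The integral on the right counts the nodal domains of finite volume that meet
$B$, so both sides are finite. If $D=D(F)$ has finite volume, then the integral
on the left equals $|D\cdot B|/|D|$, since $B^{-1}=B$. If $D$ is also unbounded,
then $D\cdot B$ contains infinitely many disjoint translates of $B$, and this
integral is infinite. This event therefore has probability zero.
\end{proof}

We can now define, with $1/\infty=0$,
\begin{equation}\label{nu}
\nu(\mu)=|S|\ \E\Big(\frac1{|D(F_\mu)|}\Big).
\end{equation}
By Lemma \ref{LFK} and Proposition \ref{Pdom}, the variable $1/|D(F_\mu)|$ lies
almost surely in $[0,1/v]$.

\section{Concentration of the number of nodal domains}\label{S2}

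The inverse volume of $D(F)$ is neither a local nor a continuous function of
$F$. In \S\ref{S21} we enclose it between two functionals that are both local
and Lipschitz. In \S\ref{S22} we prove the estimate that makes their averages
over $G$ Lipschitz functions on $V_\lambda$. Theorem \ref{T1} is deduced in
\S\ref{S23}.

\subsection{Lipschitz approximations of the inverse volume}\label{S21}

Let $m\geq1$ be an integer and $F\in C^0(B_m)$. For an open set $W\subset B_m$
containing the origin, we set
\[
\delta_W(F)=\max\Big\{0,\ \min\big(F(0),\min_{\partial W}(-F)\big),\
\min\big(-F(0),\min_{\partial W}F\big)\Big\}.
\]
Thus $\delta_W(F)>0$ exactly when $F(0)\neq0$ and $F$ has the opposite sign on
all of $\partial W$. We define
\begin{align*}
\psi_m^-(F)&=\sup_W\ \min\Big\{\frac1v,\ \frac1{|W|},\ m\,\delta_W(F)\Big\},\\
\psi_m^+(F)&=\inf_\Gamma\ \max\Big\{\min\Big(\frac1v,\frac1{|\Gamma|}\Big),\
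\frac1v-m\min_\Gamma|F|\Big\},
\end{align*}
where $\Gamma$ runs over the compact connected subsets of $B_m$ that contain the
origin. Both functionals take values in $[0,1/v]$ and are $m$-Lipschitz on
$C^0(B_m)$. For $F\in C^0(\He)$, the sequence $\psi^-_m(F)$ is nondecreasing and
the sequence $\psi^+_m(F)$ is nonincreasing.

\begin{Lemma}\label{Lsand}
Let $n=\lambda+d^2>m^2$. For every nonzero $f\in V_\lambda$,
\[
\Psi_m^-(f)\leq\frac{N(f)}{n^{d+1}}\leq\Psi_m^+(f),\quad\text{where}\quad
\Psi^\pm_m(f)=|S|\int_G\psi_m^\pm(f\circ g\circ\kappa_n)\,dg.
\]
\end{Lemma}

\begin{proof}
Let $D_f(x)$ be the nodal domain of $f$ that contains $x$. Suppose that
$f(o)\neq0$, and write $F=f\circ\kappa_n$ and
$\Phi(f)=(n^{d+1}|D_f(o)|)^{-1}$. By Lemma \ref{LFK}, $\Phi(f)\leq1/v$. If
$\delta_W(F)>0$, then $D_f(o)\subset\kappa_n(W)$, so $\Phi(f)\geq1/|W|$. If
$\min_\Gamma|F|>0$, then $\kappa_n(\Gamma)\subset D_f(o)$, so
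$\Phi(f)\leq1/|\Gamma|$. Hence
\[
\psi_m^-(F)\leq\Phi(f)\leq\psi^+_m(F).
\]
The zero set of a nonzero $f\in V_\lambda$ has measure zero, because $f$ is
analytic. Therefore
\[
N(f)=\int_S\frac{dx}{|D_f(x)|}=n^{d+1}|S|\int_G\Phi(f\circ g)\,dg.
\]
It remains to apply the previous inequalities to $f\circ g$.
\end{proof}

\begin{Propo}\label{Pnu}
The functions $\nu_m^\pm(\mu)=|S|\,\E\psi^\pm_m(F_\mu)$ satisfy
$\nu_m^-\leq\nu\leq\nu^+_m$ and converge to $\nu$ uniformly on $\cM$. In
particular, $\nu$ is continuous.
\end{Propo}

\begin{proof}
Let $F$ be a solution of (\ref{pde}) with the properties stated in Proposition
\ref{Pdom}, and let $D=D(F)$. Then $1/|D|\leq1/v$. The domain $D$ is exhausted by
compact connected sets containing the origin, so $\psi_m^+(F)$ decreases to
$1/|D|$.

Every bounded open set $W$ with $\delta_W(F)>0$ contains $D$. If $|D|=\infty$,
there is no such set, and $\psi_m^-(F)=0$ for all $m$. If $D$ is bounded, then
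$\partial D$ is a compact smooth hypersurface across which $F$ changes sign. Let
$W$ be the union of $D$ and a thin tubular neighborhood of $\partial D$. Then
$\delta_W(F)>0$, and $|W|$ is as close to $|D|$ as we wish. In both cases,
$\psi_m^-(F)$ increases to $1/|D|$.

It follows that $\nu_m^-$ increases to $\nu$ and $\nu^+_m$ decreases to $\nu$ at
every point of $\cM$. By Proposition \ref{Pconv}, the functions $\nu_m^\pm$ are
continuous. Dini's theorem, applied to $\nu_m^+-\nu^-_m$, shows that the
convergence is uniform.
\end{proof}

\subsection{Averaged local norms of eigenfunctions}\label{S22}

We write $\|f\|$ for the $L^2$-norm with respect to the uniform probability
measure of $S$.

\begin{Lemma}\label{Lmean}
For every $m$, there is $C_m$ such that for every large enough eigenvalue
$\lambda$ and every $f\in V_\lambda$,
\[
\int_G\|f\circ g\circ\kappa_n\|^2_{C^0(B_m)}\,dg\leq C_m^2\|f\|^2.
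\]
\end{Lemma}

\begin{proof}
For a multi-index $\gamma$ and $u\in B_m$, let
$\Lambda(f)=\partial^\gamma(f\circ\kappa_n)(u)$. The Sobolev space
$H^{d+1}(B_m)$ embeds into $C^0(B_m)$. So it suffices to bound
$\int_G|\Lambda(f\circ g)|^2dg$ by a constant times $\|f\|^2$, uniformly in
$u\in B_m$ and $|\gamma|\leq d+1$.

Decompose $f=\sum f_{p,q}$, with $f_{p,q}\in\cH_{p,q}$ and $(p,q)$ solving
(\ref{eigen}). Schur's orthogonality relations give
\[
\int_G|\Lambda(f\circ g)|^2dg=\sum_{(p,q)}
\frac{\|\Lambda|_{\cH_{p,q}}\|^2}{\dim\cH_{p,q}}\,\|f_{p,q}\|^2.
\]
By the formula for the reproducing kernel,
\[
\frac{\|\Lambda|_{\cH_{p,q}}\|^2}{\dim\cH_{p,q}}=
\partial_u^\gamma\partial_{u'}^\gamma
R_{p,q}\big(\langle\kappa_n(u),\kappa_n(u')\rangle\big)\Big|_{u'=u}.
\]
This quantity is bounded uniformly in $(p,q)$, by Lemma \ref{Lzonal} and the
compactness of $\cA$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S23}

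Let $\epsilon>0$. By Proposition \ref{Pnu}, we can fix $m$ such that
$\nu^+_m-\nu_m^-\leq\epsilon/4$ on $\cM$. The law of $f_\lambda$ is
$G$-invariant, so
$\E\Psi_m^\pm(f_\lambda)=|S|\,\E\psi_m^\pm(f_\lambda\circ\kappa_n)$. By
Proposition \ref{Pconv}, for $\lambda$ large enough,
\[
\big|\E\Psi_m^\pm(f_\lambda)-\nu(\mu_\lambda)\big|\leq\epsilon/2.
\]
By (\ref{apriori}), the numbers $N(f)/\lambda^{d+1}$ and $N(f)/n^{d+1}$ differ
by at most $\epsilon/4$ on $V_\lambda$ for large $\lambda$. By Lemma
\ref{Lsand}, the event in Theorem \ref{T1} thus implies that
\[
\Psi_m^+(f_\lambda)>\E\Psi_m^+(f_\lambda)+\epsilon/4\quad\text{or}\quad
\Psi_m^-(f_\lambda)<\E\Psi_m^-(f_\lambda)-\epsilon/4.
\]
Lemma \ref{Lmean} and the Cauchy--Schwarz inequality give
\[
|\Psi^\pm_m(f)-\Psi_m^\pm(f')|\leq m|S|C_m\|f-f'\|
\quad\text{for }f,f'\in V_\lambda.
\]
So $\Psi^\pm_m(f_\lambda)$ is a function of the vector $(\xi_j)$ in
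(\ref{gauss}), with Lipschitz constant at most
$m|S|C_m/\sqrt{\dim V_\lambda}$. A $1$-Lipschitz function of a standard Gaussian
vector exceeds its mean by $t$ with probability at most $e^{-t^2/2}$, see
\cite{Bo}. Each of the two events above therefore has probability at most
$\exp(-c\dim V_\lambda)$, with $c=\epsilon^2/(32\,m^2|S|^2C_m^2)$.
\hfill$\square$

\section{Explicit barriers}\label{S3}

We first show that the field attached to a Dirac mass has no bounded nodal
domain. We then construct, from any two points of $\cA$, an eigenfunction with a
bounded nodal domain that survives uniformly small perturbations. Theorem
\ref{T2} and the three corollaries follow in \S\ref{S33}.

\subsection{One vertical frequency}

\begin{Lemma}\label{Ldirac}
For every $a\in\cA$, $\nu(\delta_a)=0$.
\end{Lemma}

\begin{proof}
The case $a=\infty$ was treated in the proof of Proposition \ref{Pdom}. Let $a$
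be finite and $F=F_{\delta_a}$. The geometry is the helicoidal one of \cite{JZ}.
Almost surely $\partial_z^2F=-(2a)^{-2}F$, so
$F(w,z)=\re(e^{iz/2a}\zeta(w))$ for a smooth function $\zeta:\C^d\to\C$.

If $\zeta(w)=0$, then $F$ and $\partial_zF$ vanish on the vertical line over
$w$. Since zero is a regular value of $F$, we have
$\re(e^{i\theta}d_w\zeta)\neq0$ for every $\theta$. Thus $d_w\zeta$ is onto. The
zero set of $\zeta$ is therefore a closed submanifold of codimension two, and
its complement $\Omega$ is connected and unbounded.

As $F(0)\neq0$, we have $0\in\Omega$. Every path of $\Omega$ starting at $0$
lifts to a path of $\He$, starting at the origin, along which the argument of
$e^{iz/2a}\zeta(w)$ is constant. The sign of $F$ is constant on the lift. Hence
$D(F)$ projects onto $\Omega$ and is unbounded. By Proposition \ref{Pdom}, it
has infinite volume almost surely.
\end{proof}

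\subsection{Two vertical frequencies}

The Cameron--Martin space of a centered Gaussian field is the Hilbert space
whose reproducing kernel is its covariance $K$. Recall that if $K$ and $K'$ are
positive semidefinite and so is $K-cK'$ for some $c>0$, then the space of $K'$
is contained in that of $K$. In particular, the latter contains $K'(\cdot,0)$.

For $a\in\cA$, let $\cE_a$ be the vector space of real functions $\eta$ on
$\C^d$ such that $\eta(w)\cos(z/2a)$ lies in the Cameron--Martin space of
$F_{\delta_a}$. It contains $w\mapsto\ell_a(|w|)$. When $d\geq2$, we write
$w=(w_1,w_*)\in\C\times\C^{d-1}$. We also write $L_j=L_j^{(0)}$.

\begin{Lemma}\label{Lprod}
Let $d\geq2$, $a=2q+d$ and $0\leq j\leq q$. Then $\cE_a$ contains
\[
\ell_{a,j}(w)=e^{-|w|^2/4a}\,L_j\big(|w_1|^2/2a\big)\,
L^{(d-2)}_{q-j}\big(|w_*|^2/2a\big).
\]
\end{Lemma}

\begin{proof}
Consider the Heisenberg group over $\C^k$, with $k\geq1$, and an integer
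$i\geq0$. By Lemma \ref{Lzonal} in dimension $k$, the function
\[
e^{iz/2a_0}e^{-|w|^2/4a_0}L_i^{(k-1)}(|w|^2/2a_0),\qquad a_0=2i+k,
\]
defines a positive semidefinite kernel on this group. The dilation
$(w,z)\mapsto(tw,t^2z)$ with $t^2=a_0/a$ is an automorphism, and it replaces
$a_0$ by $a$ in this expression. Take the kernel with $(k,i)=(1,j)$ at the points
$(w_1,z)$, and multiply it by the kernel with $(k,i)=(d-1,q-j)$ at the points
$(w_*,0)$. Passing to the real part, we see that $\ell_{a,j}(w)\cos(z/2a)$
defines a positive semidefinite kernel on $\He$.

The generating function of the Laguerre polynomials gives
\[
L_q^{(d-1)}(x+y)=\sum_{j=0}^qL_j(x)L^{(d-2)}_{q-j}(y).
\]
By (\ref{special}), $K_{\delta_a}$ is thus a positive multiple of the sum of
these $q+1$ kernels, and the result follows.
\end{proof}

We shall need two theorems from number theory. By a theorem of Schur \cite{Sc},
the polynomial $L_j$ is irreducible over $\Q$ for every $j\geq1$. By a theorem
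of Siegel \cite{Si}, the nonzero zeros of the Bessel function $J_k$ are
transcendental for every integer $k\geq0$.

\begin{Propo}\label{Pbar}
Let $a<a'$ be two points of $\cA$. There are $\eta\in\cE_a$, $\chi\in\cE_{a'}$
and a bounded open set $W\subset\He$ containing the origin, such that
\[
h(w,z)=\eta(w)\cos(z/2a)+\chi(w)\cos(z/2a')
\]
is positive at the origin and negative on $\partial W$.
\end{Propo}

\begin{proof}
Let $s=\sin\big(\pi/(2a+4)\big)$. Since $a'\geq a+2$, we have
$s\leq\cos(z/2a')\leq1$ for $|z|\leq\pi(a+1)$. For $|z|=\pi(a+1)$, we have
$\cos(z/2a)=-\sin(\pi/2a)\leq-s$.

We look for $\eta$, $\chi$ and a bounded open set $U\subset\C^d$ containing $0$,
such that $\eta\geq0$ on $\overline U$ and
\[
\text{(i) }\ \eta(0)+\chi(0)>0,\qquad
\text{(ii) }\ \chi<s\eta\text{ on }\overline U,\qquad
\text{(iii) }\ \eta+s\chi<0\text{ on }\partial U.
\]
These conditions suffice, with $W=U\times\{|z|<\pi(a+1)\}$. Indeed, (i) says
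that $h(0)>0$. On the top and the bottom of $W$, we have
$h\leq-s\eta+\chi\cos(z/2a')$. This is negative where $\chi<0$, and it is
negative by (ii) where $\chi\geq0$. On the lateral boundary, (iii) gives
$\chi<0$ and $h\leq\eta+s\chi<0$. We distinguish three cases.

\medskip
\emph{Case 1: $a=d$.} Let $g(r)=\ell_{a'}(r)/\ell_d(r)=e^{r^2/4d}\ell_{a'}(r)$.
We claim that there are $c=\pm1$ and $R>0$ such that
\begin{equation}\label{claim}
-c\,g(R)>2M/s^2,\quad\text{where}\quad M=\max\Big(1,\max_{[0,R]}cg\Big).
\end{equation}
If $a'$ is finite, then $g$ is the product of a nonzero polynomial and
$e^{r^2(1/d-1/a')/4}$. We choose $c$ so that $cg\to-\infty$ at infinity. Then
$M$ is bounded independently of $R$, and (\ref{claim}) holds for large $R$.

If $a'=\infty$, then
$\ell_\infty(r)=Cr^{1/2-d}(\cos(r-\theta)+o(1))$ as $r\to\infty$, for some $C>0$
and $\theta\in\R$. Take $c=1$ and a large $R$ with $\cos(R-\theta)=-1$. Then
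$g<0$ on $[R-1,R]$. As $|\ell_\infty|\leq1$, we get $M\leq e^{(R-1)^2/4d}$. On
the other hand, $-g(R)\geq\frac C2R^{1/2-d}e^{R^2/4d}$. So (\ref{claim}) holds
for large such $R$.

Now let $U=\{|w|<R\}$, $\eta=(2M/s)\,\ell_d(|w|)$ and
$\chi=c\,\ell_{a'}(|w|)$. Condition (i) holds because $2M/s>1$. Condition (ii)
holds because $cg\leq M<2M$. Condition (iii) is (\ref{claim}).

\medskip
\emph{Case 2: $a=2q+d$ with $q\geq1$, and either $d=1$ or $a'=\infty$.} Let $r_1$
be the smallest positive zero of $\ell_a$. By (\ref{special}), $r_1^2$ is
algebraic of degree at most $q$. If $a'=\infty$, Siegel's theorem gives
$\ell_{a'}(r_1)\neq0$. If $d=1$ and $a'=2q'+1$, then every root of $L_{q'}$ has
degree $q'>q$ by Schur's theorem, so again $\ell_{a'}(r_1)\neq0$.

Let $U=\{|w|<r_1\}$ and $\eta=A\,\ell_a(|w|)$ with $A>0$. Let
$\chi=\pm\ell_{a'}(|w|)$, with the sign that makes it negative on $\partial U$.
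Then (iii) holds. The set $\overline U\cap\{\chi\geq0\}$ is a compact subset of
$U$, where $\eta$ is positive. So (i) and (ii) hold for large $A$.

\medskip
\emph{Case 3: $d\geq2$, $a=2q+d$ and $a'=2q'+d$, with $1\leq q<q'$.} Let $r_1$
be the smallest positive number such that $L_q(r_1^2/2a)=0$, and let
$Z=\{|w_1|\leq r_1\}\subset\C^d$. As above, Schur's theorem gives
$L_{q'}(r_1^2/2a')\neq0$. By Lemma \ref{Lprod}, the function
\[
\chi=-c_1\ell_{a',q'}-c_2\ell_{a',0}=-e^{-|w|^2/4a'}Q(w)
\]
lies in $\cE_{a'}$ for all real $c_1$ and $c_2$, where
\[
Q(w)=c_1L_{q'}\big(|w_1|^2/2a'\big)+c_2L_{q'}^{(d-2)}\big(|w_*|^2/2a'\big).
\]
We choose $c_2=\pm1$ so that the second term of $Q$ tends to $+\infty$ with
$|w_*|$. This term is then bounded from below, so we can choose $c_1$ such that
$Q\geq1$ on $\partial Z$. With these choices, $Z\cap\{\chi\geq0\}$ is a compact
subset of the interior of $Z$.

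Let $\eta=A\,\ell_{a,q}$ with $A>0$. This function is positive in the interior
of $Z$ and vanishes on $\partial Z$. We fix $A$ so large that (i) holds and
$\chi<s\eta$ on $Z$. Finally, let $U=\{|w_1|<r_1,\ |w_*|<R\}$. Condition (iii)
holds on $\partial Z$. On $Z\cap\{|w_*|=R\}$, we have $Q\geq1$ for large $R$, and
therefore
\[
\eta+s\chi\leq C'e^{-R^2/4a}-s\,e^{-(r_1^2+R^2)/4a'},
\]
where $C'$ does not depend on $R$. Since $a<a'$, this is negative for large $R$.
\end{proof}

\subsection{Proofs of Theorem \ref{T2} and of Corollaries \ref{C1}, \ref{C2}
and \ref{C3}}\label{S33}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Ldirac}, it remains to treat a measure $\mu$ that is not a Dirac
mass. Since $\cA$ is countable, $\mu$ has two atoms $a<a'$. Let $h$ and $W$ be
given by Proposition \ref{Pbar}, and let $\delta=\delta_W(h)>0$. The
Cameron--Martin space of $F_\mu$ contains those of $F_{\delta_a}$ and
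$F_{\delta_{a'}}$, and hence contains $h$. We may therefore write
\[
F_\mu=\xi h+F',
\]
where $\xi$ is a nondegenerate centered Gaussian variable and $F'$ is a
continuous field independent of $\xi$, see \cite{Bo}. Choose $M$ such that
$\sup_{\overline W}|F'|\leq M$ with probability at least $1/2$. If this happens
and $\xi>M/\delta$, then $F_\mu$ is positive at the origin and negative on
$\partial W$. In that case $D(F_\mu)\subset W$. By (\ref{nu}),
\[
\nu(\mu)\geq\frac{|S|}{2|W|}\,\Prob(\xi>M/\delta)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By (\ref{dim}), $\dim\cH_{p,q}\geq p+q+1$. By (\ref{eigen}),
$\lambda\leq(p+q)(p+q+2d)$. Hence
\begin{equation}\label{mult}
\dim V_\lambda\geq c'\sqrt\lambda
\end{equation}
for some $c'>0$. Theorem \ref{T1} and (\ref{apriori}) then show that
$\lambda^{-(d+1)}\E N(f_\lambda)-\nu(\mu_\lambda)$ tends to zero. Since $\nu$ is
continuous and $\cM$ is compact, $\liminf\nu(\mu_{\lambda_j})$ is the minimum of
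$\nu$ over the limit points of $(\mu_{\lambda_j})$. We conclude by Theorem
\ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
When $d=1$, the space attached to the factorization $n=ab$ has dimension
$(a+b)/2$. Hence $\dim V_{n-1}=\sigma(n)$ and, for every finite $a$,
\[
\mu_{n-1}(\{a\})\leq\mu_{n-1}(\{1\})=\frac{n+1}{\sigma(n)}.
\]
A limit point $\mu$ of these measures is therefore a Dirac mass if and only if
$\mu(\{1\})$ equals $1$ or $0$. It is then $\delta_1$ or $\delta_\infty$
respectively. So the first assertion follows from Corollary \ref{C1}.

For the second one, write $\sigma(n)/n=\sum_{a|n}1/a$. The mean of this quantity
over $1\leq n\leq X$ is at most $\sum a^{-2}\leq2$. So the integers with
$\sigma(n)/n>4/\delta$ have upper density at most $\delta/2$. Next, the product
of the numbers $1-1/\pi'$ over all odd primes $\pi'$ is zero. So there is $y$
such that the integers with no odd prime factor below $y$ have density at most
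$\delta/2$. All other odd integers satisfy $1+1/y\leq\sigma(n)/n\leq4/\delta$,
and the first assertion applies to the sequence that they form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Each $\phi_k$ is uniformly distributed on the unit sphere of $V_{\lambda_k}$, so
$N(\phi_k)$ has the same law as $N(f_{\lambda_k})$. By (\ref{mult}), the series
$\sum_\lambda(\dim V_\lambda)\exp(-c\dim V_\lambda)$ converges for every $c>0$.
Theorem \ref{T1} and the Borel--Cantelli lemma give the first assertion.

With $a=2q+d$ and $b=2p+d$, formula (\ref{dim}) gives
$\dim\cH_{p,q}\leq(a+b)(ab)^{d-1}$. Since $\sum_{ab\leq n}(a+b)=O(n^2)$, we get
$k=O(\lambda_k^{d+1})$. It thus suffices to find a sequence of eigenvalues along
which $\nu(\mu_\lambda)$ is bounded away from zero.

Take $n=d(d+2)l$, where $l>d(d+2)$ is prime. In every factorization $n=ab$ with
$a\leq b$, the integer $a$ divides $d(d+2)$. The factorizations with $a=d$ and
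$a=d+2$ both have $b\equiv d$ modulo $2$, so both give solutions of
(\ref{eigen}) with $\lambda=n-d^2$. By (\ref{dim}), each of the boundedly many
spaces $\cH_{p,q}$ that occur has dimension comparable to $n^d$, uniformly in
$l$. So $\mu_\lambda(\{d\})$ and $\mu_\lambda(\{d+2\})$ are both bounded away
from zero, and no limit point of these measures is a Dirac mass. Theorem
\ref{T2} and the continuity of $\nu$ complete the proof.
\end{proof}

\end{document}
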